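\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,text={6.2in,9.5in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm-no-num}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\theoremstyle{remark}
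\newtheorem{rmk}[subsubsection]{Remark}

\title{The order of the Euler class of $\SL_n$ over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every even $n\geq 4$ the order of the Euler class in $H^n(\SL_n(\ZZ),\ZZ)$ is the denominator of $B_n/2n$. This is the upper bound obtained by Sullivan in 1975, and it is twice what finite subgroups can detect. More generally, we compute the order of the Euler class of $\SL_n$, and of all its powers, over the ring of integers of any number field when $n\geq 3$, and of any number field with a real place when $n=2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A flat oriented vector bundle may well have an Euler class of infinite order. Sullivan discovered in \cite{Sul} that this cannot happen when the holonomy preserves a lattice: the universal Euler class
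\[ e\in H^n(\SL_n(\ZZ),\ZZ) \]
is torsion. For odd $n$ it is killed by $2$. For even $n$, his argument shows that it is killed by the denominator $w_n$ of $B_n/2n$, where $B_n$ is the $n$-th Bernoulli number. The vanishing of these multiples of $e$ is a topological source of Eisenstein cohomology classes and of bounds on their denominators, see \cite{BKL} and \cite{BCG}.

It is then natural to ask for the exact order of $e$. Lower bounds come from finite subgroups. Eckmann and Mislin proved in \cite{EM79} that, for even $n$, the least common multiple of the orders of the restrictions of $e$ to finite subgroups is the denominator of $B_n/n$, which is $w_n/2$. The order of $e$ is therefore either $w_n/2$ or $w_n$, and no finite group can decide between the two. The same ambiguity appears in the work of Ekedahl and van der Geer \cite{EvdG} on characteristic classes of families of abelian varieties. In the classical case $n=2$ the finite subgroups give the right answer, because $H^2(\SL_2(\ZZ),\ZZ)\simeq\ZZ/12$ while $w_2=24$.

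The aim of this paper is to remove the ambiguity. It turns out that the case $n=2$ is the only one of its kind.

\begin{thm-no-num}
Let $n\geq 4$ be even. Then the order of the Euler class $e\in H^n(\SL_n(\ZZ),\ZZ)$ is the denominator of $B_n/2n$. The same holds for every positive power of $e$.
\end{thm-no-num}

The first values are the following.
\[
\begin{array}{lcccccc}
\toprule
n & 2 & 4 & 6 & 8 & 10 & 12\\
\midrule
\text{lower bound of \cite{EM79}} & 12 & 120 & 252 & 240 & 132 & 32760\\
\text{upper bound of \cite{Sul}} & 24 & 240 & 504 & 480 & 264 & 65520\\
\text{order of } e & 12 & 240 & 504 & 480 & 264 & 65520\\
\bottomrule
\end{array}
\]

We actually work over an arbitrary number field $K$, with ring of integers $\Ocal$. The group $\SL_n(\Ocal)$ preserves the lattice $\Ocal^n$ in $(K\otimes_\QQ\RR)^n$, and we keep writing $e$ for the Euler class of this real representation. The role of $w_n$ is played by the largest integer $m=w_n(K)$ such that the exponent of $\Gal(K(\mu_m)/K)$ divides $n$. In this generality one sees that the exceptional behaviour of $\SL_2(\ZZ)$ has a $2$-adic origin.

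\begin{thm-no-num}
Let $K$ be a number field and let $j\geq 1$. The order of $e^j$ in $H^*(\SL_n(\Ocal),\ZZ)$ is:
\begin{enumerate}
\item $w_n(K)$, if $n\geq 3$;
\item $w_2(K)/2$, if $n=2$ and $K$ embeds in $\QQ_2$;
\item $w_2(K)$, if $n=2$, $K$ has a real place and $K$ does not embed in $\QQ_2$.
\end{enumerate}
\end{thm-no-num}

This covers in particular all Hilbert modular groups $\SL_2(\Ocal)$. The only case that we leave undecided is that of $n=2$ and a totally imaginary field which does not embed in $\QQ_2$; there we only show that the order is $w_2(K)$ or $w_2(K)/2$.

The closest earlier results that go beyond finite subgroups concern Chern classes. Grothendieck \cite{Gro} proved that the $i$-th Chern class of $\SL_n(\Ocal)$ is killed by $w_i(K)$. For the stable group $\SL(\ZZ)$, the exact orders were determined by Arlettaz \cite{Arl} for $i\equiv 2 \bmod 4$, and in general by Arlettaz, Ausoni, Mimura and Yagita \cite{AAMY}, using the $2$-primary algebraic K-theory of $\ZZ$. The Euler class is unstable, so those computations do not determine its order. Our argument takes place in rank $n$ and uses no K-theory.

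Let us describe it briefly. Suppose that a cohomology class of a group $\Gamma$ is killed by a power $M$ of a prime $\ell$, so that it is the Bockstein of a class $\varepsilon$ with coefficients in $\ZZ/M$. If $\Gamma$ has a central subgroup $Z$ of order $\ell$, one K\"unneth component of the pull-back of $\varepsilon$ along the multiplication $\Gamma\times Z\to\Gamma$ gives a character of $\Gamma$. We show that this character is non-trivial on every cyclic $\ell$-subgroup containing $Z$ on which the class has order exactly $M$. For $\SL_2(\ZZ)$ and $M=4$ one finds the sign character of $\SL_2(\FF_2)$. A perfect group has no such character, and its class must then have larger order. The use of the map $\Gamma\times Z\to\Gamma$ is a standard device in group cohomology, see for instance Broto and Henn \cite{BH}.

\subsection*{Outline of the paper}
Section \ref{sec:upper} deals with upper bounds. We run Sullivan's argument over a number field (Proposition \ref{prop:sullivan}) and we improve the result by a factor of two when $n=2$ and $K$ embeds in $\QQ_2$ (Proposition \ref{prop:half}).

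In Section \ref{sec:character} we construct the character mentioned above (Proposition \ref{prop:character}).

In Section \ref{sec:groups} we gather the facts on $\SL_n(\Ocal)$ needed to exploit it: the existence of suitable elements of finite order, and a vanishing statement for characters of $\SL_2(\Ocal)$.

In Section \ref{sec:main} we prove the main results (Theorems \ref{thm:higher} and \ref{thm:two}). We then apply the same argument to Chern classes, and we exhibit a simple space on which the extra factor can be seen.

\subsection*{Conventions and notation}
All groups are regarded as discrete groups when we take their cohomology, and they act trivially on the coefficients. The letter $\ell$ denotes a prime number. We use the following symbols throughout.
\smallskip
\begin{center}
\begin{tabular}{lp{0.68\textwidth}}
\toprule
$K$, $\Ocal$ & a number field and its ring of integers\\
$K_v$, $\Ocal_\pp$ & their completions at a place $v$ and at a maximal ideal $\pp$\\
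$w_n(K)$ & the largest $m$ such that $\Gal(K(\mu_m)/K)$ is killed by $n$\\
$e(W)$ & the Euler class of an oriented real representation $W$\\
$e$ & the Euler class of the representation $(K\otimes_\QQ\RR)^n$ of $\SL_n(\Ocal)$\\
\bottomrule
\end{tabular}
\end{center}
\smallskip
Orientations are chosen arbitrarily, since they only affect signs. By von Staudt's theorem, $w_n(\QQ)$ is the denominator of $B_n/2n$ for even $n$. The integral homology of $\SL_n(\Ocal)$ is finitely generated in each degree \cite{BS}. We use this without further mention to read the $\ell$-part of the order of a torsion class in cohomology with coefficients in $\ZZ_{(\ell)}$ or in $\ZZ_\ell$.

\section{Upper bounds}\label{sec:upper}

In this section we show that $w_n(K)$ kills $e$. We then recall that the $2$-primary part of $e$ depends only on the $2$-adic completion of the lattice, and we deduce a better bound in one special case.

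\subsection{Sullivan's bound}
For $K=\QQ$ the next statement is due to Sullivan \cite{Sul}. The proof below is his argument, with multiplication by an integer replaced by a general isogeny.

\begin{prop}\label{prop:sullivan}
For every $K$ and every $n\geq 2$ we have $w_n(K)\cdot e=0$.
\end{prop}

\begin{proof}
Set $\Gamma=\SL_n(\Ocal)$, $L=\Ocal^n$ and $V=L\otimes\RR$. Let $\pp$ be a maximal ideal of $\Ocal$, with residue field of cardinality $q$ and characteristic $p$. The lattice $L'=\pp^{-1}L$ is stable under $\Gamma$. Denote by $E$ and $E'$ the torus bundles over $B\Gamma$ with fibres $V/L$ and $V/L'$, and by $s$ and $s'$ their zero sections. The projection $f:E\to E'$ is a covering of degree $q^n$ with $fs=s'$. Both sections have normal bundle associated with $V$. Hence their cohomology classes $z=s_*1$ and $z'=s'_*1$ satisfy
\[ s^*z=e,\qquad s'^*z'=e,\qquad f_*z=z'. \]

Take coefficients in $\ZZ[1/p]$. The inclusion $L\subset L'$ becomes an isomorphism after inverting $p$, so $f^*$ is an isomorphism on the cohomology of the fibres, and therefore on that of the total spaces. From $f_*f^*=q^n$ we deduce $f^*f_*=q^n$. Thus $f^*z'=q^nz$, and applying $s^*$ we get $e=q^ne$. In other words, the integral class $(q^n-1)e$ is killed by a power of $p$.

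In particular $e$ is torsion. If a prime power $\ell^a$ divides its order, then $q^n\equiv 1 \bmod \ell^a$ for every $\pp$ not dividing $\ell$. This says that every Frobenius element of $\Gal(K(\mu_{\ell^a})/K)$ is killed by $n$. By Chebotarev's theorem $\ell^a$ divides $w_n(K)$.
\end{proof}

\subsection{Euler classes of $2$-adic lattices}

\subsubsection{}
The following construction is a cohomological form of the known principle that the completed sphere of a lattice depends only on the completed lattice, cf.\ \cite{Cla}. Let $\Lambda$ be a free $\ZZ_2$-module of rank $r$ with an orientation, by which we mean a generator of its top exterior power. Let $\Gamma$ be a group acting linearly on $\Lambda$ with determinant one.

Denote by $C(\Lambda)$ the algebra of $\ZZ_2$-valued cochains of the group $\Lambda$. We view it as an object of the derived category of $\ZZ_2[\Gamma]$-modules, where tensor products and duals are taken over $\ZZ_2$. A basis of $\Lambda$ spans a subgroup $\ZZ^r$ with uniquely $2$-divisible quotient. The inclusion of this subgroup induces an isomorphism on cohomology with coefficients in $\ZZ/2^k$ for all $k$, hence with coefficients in $\ZZ_2$. So the cohomology of $C(\Lambda)$ is the exterior algebra on the $\ZZ_2$-dual of $\Lambda$.

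Truncation and the orientation give a morphism $\tr:C(\Lambda)\to\ZZ_2[-r]$. Together with the product, it induces an isomorphism $C(\Lambda)[r]\simeq C(\Lambda)^\vee$, as one checks on cohomology. Let $s^*:C(\Lambda)\to\ZZ_2$ be the restriction to the trivial subgroup. By duality there is a unique morphism $z:\ZZ_2\to C(\Lambda)[r]$ such that
\begin{equation}\label{eq:z}
\tr(z\cdot -)=s^*
\end{equation}
as morphisms $C(\Lambda)\to\ZZ_2$.

\begin{defin}
We set $e(\Lambda):=s^*\circ z\in H^r(\Gamma,\ZZ_2)$.
\end{defin}

\begin{lemma}\label{lemma:2adic}
The class $e(\Lambda)$ is natural in $\Gamma$, and it has the following properties.
\begin{enumerate}
\item For every $u\in\ZZ_2^\times$ we have $(u^r-1)e(\Lambda)=0$.
\item We have $e(\Lambda_1\oplus\Lambda_2)=\pm e(\Lambda_1)e(\Lambda_2)$.
\item If $\Lambda=L\otimes\ZZ_2$ for an oriented lattice $L$ on which $\Gamma$ acts, then $e(\Lambda)$ is, up to sign, the image of $e(L\otimes\RR)$.
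\end{enumerate}
\end{lemma}

\begin{proof}
Naturality follows from the uniqueness of $z$. Multiplying the orientation by a unit multiplies $e(\Lambda)$ by the inverse of that unit. Since multiplication by $u$ is a $\Gamma$-automorphism of $\Lambda$ which multiplies the orientation by $u^r$, we get (1).

The cross product $C(\Lambda_1)\otimes C(\Lambda_2)\to C(\Lambda_1\oplus\Lambda_2)$ is an isomorphism in the derived category, where it is compatible with the products, with $\tr$ and with $s^*$. Hence $z_1\otimes z_2$ satisfies \eqref{eq:z} up to sign, which gives (2).

In the situation of (3), restriction identifies $C(\Lambda)$ with the cochains of $L$, that is with $R\pi_*\ZZ_2$, where $\pi$ is the torus bundle over $B\Gamma$ with fibre $(L\otimes\RR)/L$. The morphism $\tr$ becomes integration along the fibres and $s^*$ becomes restriction to the zero section. By the projection formula, the Gysin morphism of the zero section satisfies \eqref{eq:z}. Its composition with $s^*$ is the Euler class of the normal bundle.
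\end{proof}

\subsubsection{}\label{subs:elementary}
We fix the notation
\[
U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
U'(y)=\begin{pmatrix}1&0\\-y&1\end{pmatrix},\qquad
J=U(1)U'(1)U(1)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
If $R$ is a local ring, then $\SL_2(R)$ is generated by the matrices $U(y)$ and $U'(y)=JU(y)J^{-1}$. Therefore a homomorphism $\chi$ from $\SL_2(R)$ to an abelian group is determined by the additive map $\psi(y):=\chi(U(y))=\chi(U'(y))$.

\begin{prop}\label{prop:half}
Suppose that $n=2$ and that $K$ embeds in $\QQ_2$. Then $w_2(K)/2$ kills $e$.
\end{prop}

\begin{proof}
Since $\Gal(\QQ_2(\mu_{2^a})/\QQ_2)=(\ZZ/2^a)^\times$ for every $a$, the $2$-part of $w_2(K)$ is $8$. In view of Proposition \ref{prop:sullivan}, it is enough to show that $4e$ vanishes with coefficients in $\ZZ_2$. By assumption $\ZZ_2$ is a direct factor of the ring $\Ocal\otimes\ZZ_2$. By Lemma \ref{lemma:2adic}, the image of $e$ is then a multiple of the pull-back of the class
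\[ e(\ZZ_2^2)\in H^2(\SL_2(\ZZ_2),\ZZ_2). \]
This class is torsion by Lemma \ref{lemma:2adic}(1), so it is the Bockstein of a homomorphism $\chi:\SL_2(\ZZ_2)\to\QQ_2/\ZZ_2$. Let $\psi$ be as in \ref{subs:elementary}. Conjugation by $\mathrm{diag}(3,1/3)$ gives $\psi(9y)=\psi(y)$, so $\psi$ vanishes on $8\ZZ_2$. The relation $J^4=1$ gives $\psi(12)=0$. Thus $\psi$ vanishes on $4\ZZ_2$, which means that $4\chi=0$.
\end{proof}

\section{The character attached to a torsion class}\label{sec:character}

This section contains the tool that we use to go past the bounds given by finite subgroups. Here $\Gamma$ is an arbitrary group and $Z\subset\Gamma$ is a central subgroup of prime order $\ell$.

\subsection{Cyclic groups}

\subsubsection{}\label{subs:cyclic}
Let $C$ be a non-trivial cyclic $\ell$-group, and let $t\in H^2(C,\ZZ)$ be the first Chern class of a faithful character. Then $H^*(C,\ZZ)=\ZZ[t]/(|C|\,t)$. If $v$ denotes the reduction of $t$ modulo $\ell$ and $u$ is a non-zero element of $H^1(C,\FF_\ell)$, then $H^{2j}(C,\FF_\ell)$ and $H^{2j+1}(C,\FF_\ell)$ are one-dimensional, with bases $v^j$ and $uv^j$ respectively.

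Let $W\neq 0$ be a real representation of even dimension $2j$ on which $C$ acts freely outside the origin. Then $W$ is a sum of $j$ faithful complex characters. Hence $e(W)$ generates $H^{2j}(C,\ZZ)\simeq\ZZ/|C|$.

\subsection{Construction of the character}

\begin{prop}\label{prop:character}
Let $M>1$ be a power of $\ell$, let $j\geq 1$, and let $x\in H^{2j}(\Gamma,\ZZ_{(\ell)})$ be a class such that $Mx=0$. Then there is a homomorphism $\chi:\Gamma\to\FF_\ell$ with the following property. For every cyclic $\ell$-subgroup $C\subset\Gamma$ containing $Z$, the restriction $\chi_{|C}$ is non-trivial if and only if $x_{|C}$ has order exactly $M$.
\end{prop}

\begin{proof}
As $Mx=0$, there is a class $\varepsilon\in H^{2j-1}(\Gamma,\ZZ/M)$ whose Bockstein is $x$. Let $\bar\varepsilon$ be its reduction modulo $\ell$. The multiplication $\mu:\Gamma\times Z\to\Gamma$ is a homomorphism because $Z$ is central. Fix a generator $\omega$ of $H^{2j-2}(Z,\FF_\ell)$. We define
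\[ \chi\in H^1(\Gamma,\FF_\ell)=\Hom(\Gamma,\FF_\ell) \]
by requiring that the K\"unneth component of $\mu^*\bar\varepsilon$ of bidegree $(1,2j-2)$ be $\chi\otimes\omega$.

Let $C$ be as in the statement. Since $\mu$ maps $C\times Z$ to $C$, the character $\chi_{|C}$ is obtained from $\bar\varepsilon_{|C}$ by the same rule. The Bockstein is injective on
\[ H^{2j-1}(C,\ZZ/M)=\Hom\big(H_{2j-1}(C,\ZZ),\ZZ/M\big), \]
because $H^{2j-1}(C,\ZZ_{(\ell)})=0$. Therefore $x_{|C}$ has order $M$ if and only if the homomorphism $\varepsilon_{|C}$ is surjective, that is if and only if $\bar\varepsilon_{|C}\neq 0$.

If $\bar\varepsilon_{|C}=0$, then $\chi_{|C}=0$. Otherwise, in the notation of \ref{subs:cyclic}, we may rescale $u$ so that $\bar\varepsilon_{|C}=uv^{j-1}$. The class $u$ is a homomorphism and $v$ comes from the first Chern class of a character, so on $C\times Z$ we have
\[
\mu^*(uv^{j-1})=(u\otimes 1+1\otimes u_{|Z})\,(v\otimes 1+1\otimes v_{|Z})^{j-1}.
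\]
The component of bidegree $(1,2j-2)$ is $u\otimes (v_{|Z})^{j-1}$. A faithful character of $C$ is still faithful on $Z$, hence $(v_{|Z})^{j-1}\neq 0$. We conclude that $\chi_{|C}$ is a non-zero multiple of $u$.
\end{proof}

\begin{cor}\label{cor:perfect}
Suppose that $\Gamma$ is perfect, and let $x\in H^{2j}(\Gamma,\ZZ)$ be a torsion class. Let $C\subset\Gamma$ be a cyclic $\ell$-subgroup containing $Z$, and suppose that $x_{|C}$ has order $M>1$. Then the order of $x$ is divisible by $\ell M$.
\end{cor}

\begin{proof}
If not, $M$ kills the image of $x$ in $H^{2j}(\Gamma,\ZZ_{(\ell)})$, and Proposition \ref{prop:character} produces a non-trivial homomorphism $\Gamma\to\FF_\ell$.
\end{proof}

\section{Arithmetic preliminaries}\label{sec:groups}

We first construct the cyclic subgroups of $\SL_n(\Ocal)$ to which Section \ref{sec:character} will be applied. For $n\geq 3$ nothing more is needed: by \cite{BMS} the group $\SL_n(\Ocal)$ is generated by elementary matrices, hence it is perfect. In the second part of the section we find a substitute for perfectness when $n=2$.

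\subsection{Elements of finite order}

\begin{defin}
An element $g\in\GL_n(\Ocal)$ of finite order $M$ is \emph{primitive} if all its eigenvalues are primitive $M$-th roots of unity.
\end{defin}

The group generated by a primitive element acts freely on $K_v^n\smallsetminus\{0\}$ for every archimedean place $v$.

\subsubsection{}\label{subs:blocks}
Let $\zeta$ be a root of unity whose order $M>1$ is a power of $\ell$, and set $d=[K(\zeta):K]$. The minimal polynomial of $\zeta$ has coefficients in $\Ocal$, so $\Ocal[\zeta]$ is a free $\Ocal$-module of rank $d$. Suppose that $n=dr$, and let $k_1,\dots,k_r$ be integers prime to $\ell$. Multiplication by $(\zeta^{k_1},\dots,\zeta^{k_r})$ on $\Ocal[\zeta]^r\simeq\Ocal^n$ is then a primitive element of order $M$, with determinant
\[ N_{K(\zeta)/K}(\zeta)^{k_1+\dots+k_r}. \]
The $k_i$ can be chosen with sum zero if $r$ is even, using the pair $(1,-1)$. They can also be so chosen if $\ell$ is odd and $r\geq 2$, using in addition the triple $(1,1,-2)$.

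\begin{lemma}\label{lemma:elements}
Let $n\geq 2$, and let $\ell^a>1$ be the largest power of $\ell$ dividing $w_n(K)$.
\begin{enumerate}
\item Suppose that $\ell$ is odd. Then at least one of the following holds:
\begin{enumerate}
\item $\SL_n(\Ocal)$ contains a primitive element of order $\ell^a$;
\item $\ell$ divides $n$, we have $a\geq 2$, and $\SL_n(\Ocal)$ contains a primitive element of order $\ell^{a-1}$, a power of which is a scalar matrix of order $\ell$.
\end{enumerate}
\item Suppose that $\ell=2$ and that $n$ is even. Then $a\geq 3$, and $\SL_n(\Ocal)$ contains a primitive element of order $2^{a-1}$. A power of this element is the scalar matrix $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subset(\ZZ/\ell^a)^\times$ be the Galois group of $K(\mu_{\ell^a})/K$. It is killed by $n$.

Suppose that $\ell$ is odd, and let $\zeta$ have order $\ell^a$. The group $G$ is cyclic, so $d=|G|$ divides $n$. If $d<n$, or if $\zeta$ has norm one, then \ref{subs:blocks} gives (a). Otherwise $d=n$, and the norm of $\zeta$ is a non-trivial root of unity of $\ell$-power order in $K$, so that $\mu_\ell\subset K$. Then $G$ is a non-trivial subgroup of the cyclic $\ell$-group of units congruent to $1$ modulo $\ell$. It follows that $a\geq 2$, that $\ell$ divides $n$, and that $G$ contains the kernel of the reduction modulo $\ell^{a-1}$. Hence $\xi=\zeta^\ell$ has degree $n/\ell$ over $K$. Apply \ref{subs:blocks} to $\xi$, with the $\ell$ exponents $(1,\dots,1,1-\ell)$. We get a primitive element $g\in\SL_n(\Ocal)$ of order $\ell^{a-1}$. All the exponents are congruent to $1$ modulo $\ell$, so $g^{\ell^{a-2}}$ is the scalar $\xi^{\ell^{a-2}}\in\mu_\ell\subset K$. This gives (b).

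Now suppose that $\ell=2$ and that $n$ is even. We have $a\geq 3$ because $(\ZZ/8)^\times$ is killed by $2$. Let $\zeta$ have order $2^{a-1}$. The Galois group of $K(\zeta)/K$ is the image $\bar G$ of $G$ in $(\ZZ/2^{a-1})^\times$; set $d=|\bar G|$. We claim that $d$ divides $n$, and that either $n/d$ is even or $-1\in\bar G$. To see this, let $G^+\subset G$ be the subgroup of the elements congruent to $1$ modulo $4$. It has index at most two, and it is cyclic, so its order divides $n$.
\begin{itemize}
\item If $G^+$ is trivial, then $G$ is killed by $2$. Hence $G\subset\{\pm1,\pm1+2^{a-1}\}$ and $\bar G\subset\{\pm 1\}$, and the claim is clear.
\item If $G^+$ is non-trivial, then it contains $1+2^{a-1}$. Hence $d=|G|/2$ divides $|G^+|$, and so it divides $n$. If $G$ is cyclic, then $|G|$ divides $n$ and $n/d$ is even. If $G$ is not cyclic, then it contains all the elements of order two of $(\ZZ/2^a)^\times$, and in particular $-1$.
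\end{itemize}
When $-1\in\bar G$, the conjugates of $\zeta$ come in pairs of distinct mutually inverse elements, so $\zeta$ has norm one. In both cases of the claim, \ref{subs:blocks} thus gives a primitive element of $\SL_n(\Ocal)$ of order $2^{a-1}$. Its $2^{a-2}$-th power is $-1$.
\end{proof}

\subsection{Characters of $\SL_2(\Ocal)$}

\subsubsection{}\label{subs:csp}
In this subsection $K$ has a real place and does not embed in $\QQ_2$; in particular $K\neq\QQ$. We write $\widehat\Ocal=\prod_\pp\Ocal_\pp$ and we denote by $\Af$ the ring of finite adeles of $K$. We need three classical facts.
\begin{enumerate}
\item The profinite completion of $\SL_2(\Ocal)$ is $\SL_2(\widehat\Ocal)$. This is Serre's solution of the congruence subgroup problem \cite{Ser}, which applies because $K$ has a real place and $\Ocal^\times$ is infinite.
\item We have $\SL_2(\Af)=\SL_2(\widehat\Ocal)\,\SL_2(K)$, by strong approximation.
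\item Every element of $\Af^\times$ is the product of an element of $K^\times$ and of the norm of a finite idele of $K(\sqrt{-1})$. Indeed, by class field theory the principal ideles and the norms generate a subgroup of index two of the full idele group. This subgroup does not contain the idele equal to $-1$ at one real place and to $1$ elsewhere, so it surjects onto $\Af^\times$.
\end{enumerate}

\begin{lemma}\label{lemma:sl2}
Under the assumptions of \ref{subs:csp}, let $\chi:\SL_2(\Ocal)\to\FF_2$ be a homomorphism which takes the same value on all the elements $g$ with $g^2=-1$. Then $\chi$ is trivial.
\end{lemma}

\begin{proof}
By (1), $\chi$ extends continuously to $\SL_2(\widehat\Ocal)$. It is thus a finite sum of homomorphisms $\chi_\pp:\SL_2(\Ocal_\pp)\to\FF_2$. We fix $\pp$ and prove that $\chi_\pp=0$.

First we show that $\chi_\pp(J')=\chi_\pp(J)$ for every $J'\in\SL_2(\Ocal_\pp)$ of trace zero. Let $\widetilde J\in\SL_2(\widehat\Ocal)$ be equal to $J'$ at $\pp$ and to $J$ at the other primes. The matrices $J$ and $J'$ have the same separable characteristic polynomial, so $\widetilde J=hJh^{-1}$ for some $h\in\GL_2(\Af)$. The centralizer of $J$ in $\GL_2(\Af)$ is the group of finite ideles of $K(\sqrt{-1})$, and on this group the determinant is the norm. By (3) we may therefore assume that $\det h\in K^\times$. By (2) we can then write $h=k\gamma$, with $k\in\SL_2(\widehat\Ocal)$ and $\gamma\in\GL_2(K)$. The element
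\[ g=\gamma J\gamma^{-1}=k^{-1}\widetilde Jk \]
lies in $\SL_2(\Ocal)$ and satisfies $g^2=-1$. Hence $\chi(\widetilde J)=\chi(g)=\chi(J)$, which gives $\chi_\pp(J')=\chi_\pp(J)$.

Let $\psi:\Ocal_\pp\to\FF_2$ be the additive map attached to $\chi_\pp$ in \ref{subs:elementary}. It vanishes on $2\Ocal_\pp$. For every divisor $y$ of $2$ in $\Ocal_\pp$, the matrix
\[ U'(2/y)\,U(y)=\begin{pmatrix}1&y\\-2/y&-1\end{pmatrix} \]
has trace zero. Comparing with the case $y=1$, we obtain
\begin{equation}\label{eq:psi}
\psi(y)+\psi(2/y)=\psi(1).
\end{equation}
In particular $\psi$ is constant on units, so it vanishes on $\pp\Ocal_\pp$, and it remains to see that $\psi(1)=0$. If the residue field is not $\FF_2$, this holds because $1$ is a sum of two units. If the residue field is $\FF_2$, then $\pp^2$ divides $2$, since $K_\pp\neq\QQ_2$. Taking for $y$ a uniformizer, both $y$ and $2/y$ lie in $\pp\Ocal_\pp$, and \eqref{eq:psi} gives $\psi(1)=0$.
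\end{proof}

\section{The order of the Euler class}\label{sec:main}

We now put the pieces together, treating first the case $n\geq 3$ (Theorem \ref{thm:higher}) and then the case $n=2$ (Theorem \ref{thm:two}). The last two subsections contain complements.

\subsection{The case $n\geq 3$}

\begin{prop}\label{prop:lower}
Let $n\geq 3$, and let $W$ be a non-zero real representation of $\SL_n(\Ocal)$ which is a direct sum of representations $K_v^n$, with $v$ archimedean and repetitions allowed. If $e(W)$ is torsion, then its order is divisible by $w_n(K)$.
\end{prop}

\begin{proof}
Let $\ell^a>1$ be the largest power of $\ell$ dividing $w_n(K)$.

Assume first that $\ell$ is odd or that $n$ is even. Let $C$ be the subgroup generated by the primitive element given by Lemma \ref{lemma:elements}. It has order at least $3$ and it acts freely on $W\smallsetminus\{0\}$. Hence $W$ has even dimension, and $e(W)_{|C}$ has order $|C|$ by \ref{subs:cyclic}. In case (1a) of the Lemma we have $|C|=\ell^a$ and we are done. In the other cases $|C|=\ell^{a-1}$ and $C$ contains a central subgroup of $\SL_n(\Ocal)$ of order $\ell$. As $\SL_n(\Ocal)$ is perfect, Corollary \ref{cor:perfect} shows that $\ell^a$ divides the order of $e(W)$.

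Assume now that $\ell=2$ and that $n$ is odd. Then $\Gal(K(\mu_{2^a})/K)$ is a $2$-group killed by $n$, so $\mu_{2^a}\subset K$. Let $D\simeq(\ZZ/2^a)^{n-1}$ be the group of diagonal matrices of determinant one with entries in $\mu_{2^a}$. Fix a complex embedding of $K$, and let $t_i\in H^2(D,\ZZ)$ be the first Chern class of the $i$-th entry. The restriction of $W\oplus W$ to $D$ is a sum of Galois conjugates of the standard representation $\CC^n$. Thus $e(W)^2$ restricts to an odd multiple of a positive power of
\[ t_1\cdots t_{n-1}(t_1+\dots+t_{n-1}). \]
By the K\"unneth formula, the part of positive degree of $(\ZZ/2^a)[t_1,\dots,t_{n-1}]$ injects in $H^*(D,\ZZ)$. Any power of the polynomial above has an odd coefficient, so it has order $2^a$. Hence $2^a$ divides the order of $e(W)^2$, and therefore that of $e(W)$.
\end{proof}

\begin{thm}\label{thm:higher}
Let $K$ be a number field and let $n\geq 3$. For every $j\geq 1$, the class $e^j\in H^*(\SL_n(\Ocal),\ZZ)$ has order $w_n(K)$. In particular, for even $n\geq 4$ the order of the Euler class of $\SL_n(\ZZ)$ is the denominator of $B_n/2n$.
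\end{thm}

\begin{proof}
The class $e^j$ is killed by $w_n(K)$, by Proposition \ref{prop:sullivan}. It is the Euler class of the sum of $j$ copies of $\bigoplus_{v\mid\infty}K_v^n$, so Proposition \ref{prop:lower} applies to it.
\end{proof}

\begin{rmk}
Let $n\geq 4$ be even. By Theorem \ref{thm:higher} and the result of \cite{EM79} recalled in the Introduction, the classes $\frac12w_n(\QQ)\,e^j$ are non-zero, but they vanish on every finite subgroup of $\SL_n(\ZZ)$. Such classes therefore exist in arbitrarily high degree.
\end{rmk}

\subsection{The case $n=2$}

\begin{thm}\label{thm:two}
Let $K$ be a number field and let $j\geq 1$. The order of $e^j\in H^*(\SL_2(\Ocal),\ZZ)$ is either $w_2(K)/2$ or $w_2(K)$. More precisely:
\begin{enumerate}
\item if $K$ embeds in $\QQ_2$, it is $w_2(K)/2$;
\item if $K$ has a real place and does not embed in $\QQ_2$, it is $w_2(K)$.
\end{enumerate}
\end{thm}

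\begin{proof}
Case (1b) of Lemma \ref{lemma:elements} does not occur for $n=2$. Restricting $e^j$ to the cyclic subgroups given by that Lemma and using \ref{subs:cyclic}, we see that its order is divisible by $w_2(K)/2$. The first assertion then follows from Proposition \ref{prop:sullivan}, and (1) follows from Proposition \ref{prop:half}.

In the situation of (2), let $M\geq 4$ be the $2$-part of $w_2(K)/2$, and suppose by contradiction that $Me^j=0$ with coefficients in $\ZZ_{(2)}$. Apply Proposition \ref{prop:character} with $x=e^j$ and $Z=\{\pm1\}$. By \ref{subs:cyclic}, the resulting homomorphism $\chi:\SL_2(\Ocal)\to\FF_2$ is non-zero on a primitive element of $2$-power order exactly when this order is $M$. On one hand $\chi$ is non-trivial, because Lemma \ref{lemma:elements} provides a primitive element of order $M$. On the other hand, all the elements $g$ with $g^2=-1$ are primitive of order $4$, so $\chi$ is constant on them. This contradicts Lemma \ref{lemma:sl2}.
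\end{proof}

\subsubsection{}
As an example, for a real quadratic field $K=\QQ(\sqrt D)$, with $D>1$ square-free, we obtain the following values.
\[
\begin{array}{lcccc}
\toprule
 & D=2 & D=5 & D\equiv 1 \bmod 8 & \text{all other } D\\
\midrule
w_2(K) & 48 & 120 & 24 & 24\\
\text{order of } e & 48 & 120 & 12 & 24\\
\bottomrule
\end{array}
\]

\subsection{Chern classes}

\subsubsection{}
Fix an embedding $K\subset\CC$, and let $c_i\in H^{2i}(\SL_n(\Ocal),\ZZ)$ be the Chern classes of the representation $\CC^n$. Grothendieck's theorem states that $w_i(K)\,c_i=0$, see \cite{Gro} and also \cite{EM85}. The arguments above show that this bound is attained as well.

\begin{cor}
If $3\leq i\leq n$, or if $i=2$ and $n\geq 4$, then $c_i$ has order $w_i(K)$.
\end{cor}

\begin{proof}
The restriction of $c_i$ to $\SL_i(\Ocal)$ is the Euler class of $\CC^i$, which is a sum of one or two copies of some $K_v^i$. For $i\geq 3$ we conclude by Proposition \ref{prop:lower}.

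Let $i=2$. The odd part of $w_2(K)$ divides the order of $c_2$, by Lemma \ref{lemma:elements}(1a) for $\SL_2(\Ocal)$ and by \ref{subs:cyclic}. Let $2^a$ be the $2$-part of $w_2(K)$, and let $g_0\in\SL_2(\Ocal)$ be primitive of order $2^{a-1}$. The block matrix
\[ g=\begin{pmatrix}0&g_0\\1&0\end{pmatrix}\in\SL_4(\Ocal) \]
has eigenvalues $\zeta,\zeta^{-1},-\zeta,-\zeta^{-1}$, with $\zeta$ of order $2^a$. The group $C$ that it generates contains $-1$. If $t$ is the first Chern class of the character $g\mapsto\zeta$, then
\[ (c_2)_{|C}=-t^2-(1+2^{a-1})^2t^2=-2t^2, \]
which has order $2^{a-1}$. By Corollary \ref{cor:perfect}, the order of $c_2$ on $\SL_4(\Ocal)$ is divisible by $2^a$.
\end{proof}

\subsection{Geometric interpretation of the extra factor}

\subsubsection{}
The factor $\ell$ gained in Corollary \ref{cor:perfect} can be seen on a stacky curve. Let $g\in\Gamma$ generate a cyclic $\ell$-group $C$ of order $M$ which contains the central subgroup $Z$, and suppose that $g$ is a product of $h$ commutators. Let $\Sigma_h$ be a compact oriented surface of genus $h$ with one boundary circle. Define $Y_h$ as the homotopy push-out of
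\[ BC\longleftarrow S^1\times BZ\longrightarrow \Sigma_h\times BZ, \]
where the left map sends the circle to $g$ and is induced by the inclusion on $Z$. This is the homotopy type of a closed stacky surface of genus $h$, with stabilizer $C$ at one point and $Z$ at all the others.

The expression of $g$ as a product of commutators defines a homomorphism $\pi_1(\Sigma_h)\to\Gamma$ sending the boundary to $g$. Since $Z$ is central, it extends to $\pi_1(\Sigma_h)\times Z$, and we obtain a map $\varphi:Y_h\to B\Gamma$ extending $BC\to B\Gamma$.

\begin{prop}
For $j\geq 2$ we have $H^{2j}(Y_h,\ZZ)\simeq\ZZ/\ell M$. If $x\in H^{2j}(\Gamma,\ZZ)$ restricts to a generator of $H^{2j}(C,\ZZ)$, then $\varphi^*x$ generates this group.
\end{prop}

\begin{proof}
Let the circle act on $S^3\subset\CC^2$ with weights $(\ell,M)$. Cutting $S^3$ into two solid tori identifies the Borel construction of this action with $Y_0$. The Gysin sequence then gives
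\[ H^*(Y_0,\ZZ)=\ZZ[t]/(\ell M\,t^2), \]
and this ring surjects onto $H^*(C,\ZZ)$.

For general $h$, excision and the K\"unneth formula give
\[ H^{2j}(Y_h,BC)\simeq H^2(\Sigma_h,\partial\Sigma_h)\otimes H^{2j-2}(Z,\ZZ), \]
because $Z$ has no integral cohomology in odd degrees. For the same reason applied to $C$, this group is the kernel of $H^{2j}(Y_h,\ZZ)\to H^{2j}(C,\ZZ)$. Collapsing the handles defines a map $Y_h\to Y_0$ which is the identity on $BC$ and induces an isomorphism on these kernels. It therefore induces an isomorphism on $H^{2j}$. Finally, an element of $\ZZ/\ell M$ which maps to a generator of $\ZZ/M$ is a generator.
\end{proof}

\subsubsection{}
The space $Y_0$ is the homotopy type of the weighted projective line $\mathcal P(\ell,M)$. Its cohomology in high even degrees has order $\ell M$, although no stabilizer has order greater than $M$. The same phenomenon is familiar from the Chow ring $\ZZ[t]/(24t^2)$ of $\overline{\mathcal M}_{1,1}\simeq\mathcal P(4,6)$, computed in \cite[Proposition 21]{EG}.

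For $\SL_4(\ZZ)$, take for $g$ the multiplication by $\zeta_8$ on $\ZZ[\zeta_8]$. We get a flat bundle of rank four over $\mathcal P(2,8)$ with some handles attached, whose Euler class has order $16$. This accounts for the $2$-part of $240$.

\end{document}
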